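\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}

\title{Completions of Henselian unique factorization domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

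\begin{abstract}
Let $(T,M)$ be a complete Noetherian local ring of dimension at least two,
and let $U=\Spec T\setminus\{M\}$. We prove that $T$ is the completion of a
Henselian unique factorization domain if and only if no nonzero element of its
prime ring is a zerodivisor, $\depth T\ge 2$ and $\Pic U=0$. More generally,
$\Pic U$ is the smallest divisor class group of a Henselian normal domain with
completion $T$. We also determine the completions of arbitrary Henselian local
domains. If the residue field is algebraically closed, a two-dimensional
Henselian unique factorization domain has a factorial completion, while in
every higher dimension the completion may fail to be reduced.
\end{abstract}

\maketitle

\section{Introduction and Background}

Let $(A,\m)$ be a Noetherian local ring. We write $\widehat A$ for its
completion, $A^h$ for its Henselization, and $U_A=\Spec A\setminus\{\m\}$ for
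its \emph{punctured spectrum}. The ring $A$ has an \emph{isolated singularity}
if $A_\p$ is regular for each $\p\in U_A$. It is \emph{parafactorial} if
$\depth A\ge2$ and $\Pic U_A=0$ \cite[Expos\'e XI]{SGA}. If $A$ is a domain, a
prime $P$ of $\widehat A$ belongs to the \emph{generic formal fiber} of $A$
when $P\cap A=(0)$. Whenever we call a ring the completion of a local ring $A$,
it is understood that $A$ is Noetherian.

Fix a complete Noetherian local ring $(T,M)$, and let $\Pi$ be the image of
$\Z$ in $T$. If $T$ is the completion of a domain, then by flatness:
\begin{equation}
\text{every nonzero element of $\Pi$ is a nonzerodivisor in $T$.}\tag{$*$}
\end{equation}
Lech shows in \cite{L} that a ring $T$ of positive dimension is the completion
of a domain if and only if $(*)$ holds and $\depth T\ge1$. Heitmann shows in
\cite{H1} that a ring $T$ of dimension at least two is the completion of a
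unique factorization domain (UFD) if and only if $(*)$ holds and
$\depth T\ge2$. In \cite{H2} he constructs rings with an isolated singularity
and a prescribed completion. Charters and Loepp \cite{CL} and Jensen \cite{J}
prescribe the generic formal fiber as well, for domains and for UFDs
respectively.

Henselization leaves the completion unchanged, but it can introduce
zerodivisors and it can destroy unique factorization. So the theorems of
\cite{L} and \cite{H1} do not carry over to Henselian rings. Particular
Henselian domains with badly behaved completions are known; see for instance
\cite{N}. Our main theorem describes all the completions that occur.

\begin{theorem}\label{main}
Let $(T,M)$ be a complete Noetherian local ring of positive dimension, and set
$U=U_T$.
\begin{enumerate}
\item $T$ is the completion of a Henselian local domain if and only if $(*)$
holds, $\depth T\ge1$ and $U$ is connected.
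\item If $\dim T\ge2$, then $T$ is the completion of a Henselian normal local
domain if and only if $(*)$ holds and $\depth T\ge2$. In that case $\Pic U$
embeds in the divisor class group of every such domain, and for some such
domain the embedding is an isomorphism.
\item If $\dim T\ge2$, then $T$ is the completion of a Henselian local UFD if
and only if $(*)$ holds and $T$ is parafactorial.
\item If $\dim T=2$ and $T/M$ is algebraically closed, then $T$ is the
completion of a Henselian local UFD if and only if $T$ is itself a UFD.
\end{enumerate}
Moreover, let $\sC\subseteq U$ be a countable set of primes, each meeting $\Pi$
in $(0)$. The domains whose existence is asserted in {\rm(1)--(3)} may be
chosen to have an isolated singularity and to have $\sC$ contained in the
generic formal fiber.
\end{theorem}

The dimensions omitted from the theorem involve only fields and discrete
valuation rings. Thus the theorem answers the following question in every
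dimension and characteristic.

\begin{question}\label{question}
Which complete local rings are completions of Henselian domains, and which are
completions of Henselian UFDs?
\end{question}

Question \ref{question} is the Henselian case of the problems solved by Lech
and Heitmann. It is not a named conjecture, and we know of no earlier answer to
it. In contrast with \cite{L} and \cite{H1}, the answer depends on the geometry
of $U$ as well as on the depth of $T$.

The necessity of parafactoriality comes from an algebraization theorem of Elkik
\cite{E}. For sufficiency we need a ring with an isolated singularity whose
completion is $T$. The discovery that such rings exist in great generality is
Heitmann's \cite{H2}. We give a short independent construction that assumes
only $(*)$ and also controls the set $\sC$. As in \cite{H1}, we build a chain of
small subrings of $T$ by avoiding cosets of prime ideals. The difference is that
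each step kills one Koszul homology class, and such a step is a polynomial
extension away from the closed point. The idea of deducing the Noetherian
property from flatness on an open set goes back to Heinzer, Rotthaus and Wiegand
\cite{HRW}.

Section 2 shows how to specialize variables to elements of $T$ without losing
flatness. Sections 3 and 4 contain the construction. In Section 5 we compare the
punctured spectra of a Henselian ring and its completion and prove parts 1--3 of
Theorem \ref{main}. Part 4 is proved in Section 6, and Section 7 gives examples.

\section{Specializing variables in a complete local ring}

\begin{notation}
In Sections 2--4, $(T,M)$ is a complete Noetherian local ring of positive
dimension, $k=T/M$ and $U=U_T$. A set is \emph{small} if it is countable or has
cardinality less than $|k|$. The union of a small family of countable sets is
small.

Let $S$ be a $T$-algebra. A homomorphism $C\to S$ is \emph{flat off $M$} if
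$S_W$ is flat over $C$ for every prime $W$ of $S$ that does not lie over $M$. If
$g_1,\dots,g_s$ generate an $M$-primary ideal, this is equivalent to the
flatness of each $S[1/g_j]$ over $C$.
\end{notation}

The first lemma is a standard form of prime avoidance; compare \cite{SV} and
\cite{H1}.

\begin{lemma}\label{avoid}
The ring $T$ is not the union of a small family of cosets
$\tau_\lambda+Q_\lambda$ with $Q_\lambda\in U$.
\end{lemma}

\begin{proof}
Each coset lies in one residue class modulo $M$, so fewer than $|k|$ of them
cannot cover $T$. Each coset is also closed in the $M$-adic topology. It has
empty interior because $Q_\lambda$ contains no power of $M$. By Baire's theorem,
countably many of them cannot cover $T$.
\end{proof}

\begin{proposition}\label{specialize}
Let $u=(u_1,\dots,u_m)$ be variables. For each $\lambda$ in a small index set,
let $C_\lambda$ be a finitely generated $\Z$-algebra, let $E_\lambda$ be a
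homomorphic image of $T$, and let $C_\lambda\to E_\lambda[u]$ be flat off $M$.
Then there exists $\tau\in T^m$ such that all the composite maps
\[
C_\lambda\longrightarrow E_\lambda[u]
\xrightarrow{\ u\mapsto\tau\ }E_\lambda
\]
are flat off $M$.
\end{proposition}

\begin{proof}
By induction on $m$, it suffices to specialize $u_m$ so that the resulting maps
$C_\lambda\to E_\lambda[u_1,\dots,u_{m-1}]$ are flat off $M$.

Let $\mathcal P_\lambda$ be the set of primes of $E_\lambda[u]$ that do not lie
over $M$ and are associated to $E_\lambda[u]/\q E_\lambda[u]$ for some
$\q\in\Spec C_\lambda$. The countable Noetherian ring $C_\lambda$ has countably
many primes, so $\mathcal P_\lambda$ is countable. For
$P\in\mathcal P_\lambda$, the set $\{\sigma\in T: u_m-\sigma\in P\}$ is either
empty or a coset of the contraction of $P$ to $T$. That contraction belongs to
$U$. By Lemma \ref{avoid} there is $\tau_m\in T$ such that $u_m-\tau_m$ lies in
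no member of any $\mathcal P_\lambda$.

Let $W$ be a prime of $E_\lambda[u]$ that contains $u_m-\tau_m$ and does not lie
over $M$. Set $S=E_\lambda[u]_W$, and let $\q$ be the contraction of $W$ to
$C_\lambda$. The local map $(C_\lambda)_\q\to S$ is flat. The associated primes
of $S/\q S$ are extended from members of $\mathcal P_\lambda$, so $u_m-\tau_m$
is a nonzerodivisor on $S/\q S$. By \cite[Corollary to Theorem 22.5]{M},
$S/(u_m-\tau_m)S$ is flat over $(C_\lambda)_\q$, as required.
\end{proof}

\section{Subrings with the Koszul homology of $T$}

\begin{notation}\label{setup}
In this section we assume $(*)$, so $\Pi$ is $\Z$ or a finite prime field. Fix a
countable set $\sC\subseteq U$ of primes meeting $\Pi$ in $(0)$, and put
\[
\sE=\{T\}\cup\{T/P : P\in\sC\}.
\]
Each $E\in\sE$ is torsion-free over $\Pi$, and hence flat over $\Pi$.

A finitely generated subring $B$ of $T$ is \emph{good} if
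\begin{enumerate}
\item[(i)] $B\to E$ is flat off $M$ for every $E\in\sE$, and
\item[(ii)] $B_{Q\cap B}$ is regular for every $Q\in U$.
\end{enumerate}
A subring $D$ of $T$ is \emph{admissible} if each finite subset of $D$ lies in a
good subring of $D$. The union of a chain of admissible subrings is admissible.
\end{notation}

\begin{lemma}\label{image}
Let $C$ be a finitely generated $\Pi$-algebra and let $\varphi:C\to T$ be a
homomorphism. Assume that $C\to E$ is flat off $M$ for every $E\in\sE$, and that
$C_{\varphi^{-1}(Q)}$ is regular for every $Q\in U$. Then $B=\varphi(C)$ is
good.
\end{lemma}

\begin{proof}
For $Q\in U$, the map $C_{\varphi^{-1}(Q)}\to T_Q$ is flat and local, and so it
is injective. Thus the surjection $C_{\varphi^{-1}(Q)}\to B_{Q\cap B}$ is an
isomorphism. Both (i) and (ii) follow.
\end{proof}

\begin{lemma}\label{start}
There are generators $z_1,\dots,z_e$ of $M$ such that $\Pi[z_1,\dots,z_e]$ is
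good.
\end{lemma}

\begin{proof}
Write $M=(m_1,\dots,m_e)$ and $M^2=(g_1,\dots,g_s)$. Let $Z_i$ and $u_{ij}$ be
variables, and define
\[
\psi:\Pi[Z_1,\dots,Z_e]\longrightarrow T[u],\qquad
\psi(Z_i)=m_i+\sum_{j}g_ju_{ij}.
\]
Let $E\in\sE$ and fix $j$. Then $E[1/g_j][u]$ is a polynomial ring over
$E[1/g_j]$ in the elements $\psi(Z_i)$ and the $u_{il}$ with $l\ne j$. Since $E$
is flat over $\Pi$, this ring is flat over $\Pi[Z]$. Thus $\Pi[Z]\to E[u]$ is
flat off $M$.

Specialize $u$ by Proposition \ref{specialize}, and let $z_i$ be the resulting
image of $Z_i$. The ring $\Pi[Z]$ is regular, so $\Pi[z_1,\dots,z_e]$ is good by
Lemma \ref{image}. Since $z_i\equiv m_i \pmod{M^2}$, the $z_i$ generate $M$.
\end{proof}

Fix $z=(z_1,\dots,z_e)$ as in Lemma \ref{start}. For a $\Pi[z]$-module $N$, let
$(K_\bullet(N),\partial)$ be the Koszul complex of $z$ on $N$, and let $H_i(N)$
be its homology. An element of $K_i(N)$ is a vector with $\binom ei$ coordinates
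in $N$. For $x\in K_i(T)$ and a subring $D$ of $T$, we write $D[x]$ for the ring
generated over $D$ by the coordinates of $x$.

The next proposition is the main step of the construction.

\begin{proposition}\label{step}
Let $D\supseteq\Pi[z]$ be a small admissible subring of $T$, and let
$0\le i\le e$. Suppose that $t\in K_i(T)$ and $\partial t\in K_{i-1}(D)$. Then
there exists $\tau\in K_{i+1}(T)$ such that $D'=D[t+\partial\tau]$ is
admissible. In particular, the class of $t$ in $H_i(T/D)$ maps to zero in
$H_i(T/D')$.
\end{proposition}

\begin{proof}
Set $c=\partial t$, so that $\partial c=0$. Let $\mathcal B$ be the set of good
subrings of $D$ that contain $z$ and the coordinates of $c$. This set is small
and directed, and its union is $D$. Let $X$ and $u$ be vectors of $\binom ei$
and $\binom e{i+1}$ variables respectively. For $B\in\mathcal B$ define
\[
C_B=B[X]/(\text{coordinates of }\partial X-c).
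\]
Since $\partial(t+\partial u)=c$, the substitution $X\mapsto t+\partial u$
defines a $B$-algebra homomorphism $C_B\to T[u]$.

Fix $j$. Over $\Pi[z][1/z_j]$, a change of basis identifies the Koszul complex
of $z$ with that of $(1,0,\dots,0)$. In the new bases we have decompositions
$K_l=L_l\oplus L_{l-1}$ into free modules, with $\partial(a,b)=(b,0)$. Write
\[
X=(X',X''),\qquad u=(u',u''),\qquad t=(t',t''),\qquad c=(c',0).
\]
The equations $\partial X=c$ become $X''=c'$. Therefore
\begin{equation}
C_B[1/z_j]=B[1/z_j][X'] \tag{3.4.1}
\end{equation}
is a polynomial ring. For $E\in\sE$, its map to $E[1/z_j][u]$ is the composite
\[
B[1/z_j][X']\longrightarrow E[1/z_j][X']
\xrightarrow{\ X'\mapsto t'+u''\ }E[1/z_j][u',u''].
\]
The first map is flat because $B$ is good, and the second is a polynomial
extension. Thus $C_B\to E[u]$ is flat off $M$.

Apply Proposition \ref{specialize} to all the pairs
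$(B,E)\in\mathcal B\times\sE$ at once. We obtain $\tau\in K_{i+1}(T)$ such that,
with $x=t+\partial\tau$, each map $C_B\to E$ sending $X$ to $x$ is flat off $M$.

Let $Q\in U$, and choose $j$ with $z_j\notin Q$. By (3.4.1), the localization of
$C_B$ at the contraction of $Q$ is a localization of a polynomial ring over
$B_{Q\cap B}$. Hence it is regular. By Lemma \ref{image}, $B[x]$ is good for
every $B\in\mathcal B$, and so $D'=D[x]$ is admissible. Finally,
$t\equiv-\partial\tau$ modulo $K_i(D')$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{closure}
There is an admissible subring $D\supseteq\Pi[z]$ of $T$ such that
$K_\bullet(T/D)$ is exact.
\end{proposition}

\begin{proof}
Let $\kappa=\max(|k|,\aleph_0)$, regarded as an initial ordinal. Each $H_i(T)$
is a finite-dimensional vector space over $k$. If $D'\supseteq\Pi[z]$ is a small
subring, the exact sequence
\[
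H_i(T)\longrightarrow H_i(T/D')\longrightarrow H_{i-1}(D')
\]
shows that $|H_i(T/D')|\le\kappa$.

Choose a map $\alpha\mapsto(\beta(\alpha),\gamma(\alpha))$ from $\kappa$ to
$\kappa\times\kappa$ all of whose fibers are unbounded in $\kappa$. We define an
ascending chain $(D_\alpha)_{\alpha<\kappa}$ of admissible subrings with
$|D_\alpha|\le\max(|\alpha|,\aleph_0)$. In particular each $D_\alpha$ is small.
As soon as $D_\beta$ is defined, list the elements of the groups
$H_0(T/D_\beta),\dots,H_e(T/D_\beta)$ as $(h_{\beta\gamma})_{\gamma<\kappa}$,
allowing repetitions.

Begin with $D_0=\Pi[z]$, and take unions at limit ordinals. If
$\beta(\alpha)>\alpha$, set $D_{\alpha+1}=D_\alpha$. Otherwise apply Proposition
\ref{step} to $D_\alpha$ and a representative of
$h_{\beta(\alpha)\gamma(\alpha)}$, and let $D_{\alpha+1}$ be the resulting ring.
Each step adjoins finitely many elements, so the cardinality bound is preserved.

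The union $D$ of the chain is admissible, and
$H_i(T/D)=\varinjlim H_i(T/D_\alpha)$. Each class $h_{\beta\gamma}$ becomes zero
at a later stage. Hence $H_i(T/D)=0$ for all $i$.
\end{proof}

\section{Isolated singularities with completion $T$}

We first give a criterion for a subring of $T$ to be Noetherian.

\begin{proposition}\label{noeth}
Let $A$ be a subring of $T$, not assumed Noetherian, whose only maximal ideal is
$\m=M\cap A$. Suppose that $A$ contains generators $z_1,\dots,z_e$ of $M$ and
that
\begin{enumerate}
\item[(i)] the Koszul complex of $z$ on $T/A$ is exact, and
\item[(ii)] $A\to T$ is flat off $M$.
\end{enumerate}
Then $A$ is Noetherian and $\widehat A=T$.
\end{proposition}

\begin{proof}
Set $N=T/A$. Regard $A$, $T$ and $N$ as modules over $R=\Z[Z_1,\dots,Z_e]$ by
way of $Z_j\mapsto z_j$. Condition (i) says that $\Tor^R_i(R/(Z),N)=0$ for all
$i\ge0$. Let $I$ be a monomial ideal of $R$ that contains a power of each $Z_j$.
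Then $R/I$ has a finite filtration with factors isomorphic to $R/(Z)$, and so
\begin{equation}
\Tor^R_i(R/I,N)=0\qquad\text{for all }i\ge0. \tag{4.1.1}
\end{equation}
Taking $I=(Z)^n$ gives $A/(z)^nA\cong T/M^n$. Thus $\m=(z)A$ and
\begin{equation}
A/\m^n\cong T/M^n\qquad\text{for all }n\ge1. \tag{4.1.2}
\end{equation}

\medskip\noindent
\textbf{4.1.3 Claim.} Each map $A[1/z_j]\to T[1/z_j]$ is faithfully flat.
\medskip

The map is flat by (ii). So it is enough to show that every prime $\p\ne\m$ of
$A$ is contracted from a prime of $T$. Suppose that $M^n\subseteq\p T$ for some
$n$. Then $\m^n\subseteq\p+\m^{n+1}$ by (4.1.2). Since $\m$ is finitely
generated, Nakayama's lemma gives $\m^n\subseteq\p$, a contradiction. Hence
$\p T\subseteq Q$ for some $Q\in U$. By (ii) the local map
$A_{Q\cap A}\to T_Q$ is faithfully flat, and so some prime of $T$ lies over
$\p$. This proves the claim.

The cokernel of a faithfully flat ring map is a flat module. Thus each
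$N[1/z_j]$ is flat over $A$. Now take $I=(Z_1^n,\dots,Z_e^n)$ in (4.1.1). We see
that the Koszul complex of $z_1^n,\dots,z_e^n$ on $N$ is exact for every $n$. By
self-duality the corresponding cochain complexes are exact. So is their direct
limit, the \v Cech complex
\[
0\to N\to\bigoplus_jN[1/z_j]\to\bigoplus_{j<l}N[1/(z_jz_l)]\to\cdots
\to N[1/(z_1\cdots z_e)]\to0 .
\]
Every term to the right of $N$ is flat over $A$, and the kernel of a surjection
of flat modules is flat. Working from right to left, we find that $N$ is flat.

It follows that $T$ is flat over $A$. Since $A\to T$ is local, it is faithfully
flat, and therefore $A$ is Noetherian. By (4.1.2), $\widehat A=T$.
\end{proof}

\begin{theorem}\label{isolated}
Assume $(*)$, and let $\sC$ be as in Notation \ref{setup}. Then $T$ is the
completion of a Henselian Noetherian local ring $H$ with an isolated singularity
such that $P\cap H$ is a minimal prime of $H$ for every $P\in\sC$.
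\end{theorem}

\begin{proof}
Let $D$ be as in Proposition \ref{closure}, and set $A=D_{M\cap D}\subseteq T$.
The module $T/A$ is a localization of $T/D$, so $K_\bullet(T/A)$ is exact. For
$E\in\sE$, the ring $E[1/z_j]$ is flat over every good subring of $D$. It is
therefore flat over their directed union $D$, and also over $A$. By Proposition
\ref{noeth}, $A$ is Noetherian with completion $T$.

Let $\p\in U_A$, and choose $Q\in U$ lying over $\p$. Since $\p$ is finitely
generated, there is a good subring $B$ of $D$ such that $\q=Q\cap B$ generates
$\p$. The map $B_\q\to T_Q$ is flat and the map $A_\p\to T_Q$ is faithfully
flat. Hence $B_\q\to A_\p$ is flat. Its source is regular and its closed fiber
is a field, so $A_\p$ is regular \cite[Theorem 23.7]{M}.

For $P\in\sC$, the local map from $A_{P\cap A}$ to the field $(T/P)_P$ is flat,
and so it is injective. Thus $P\cap A$ has height zero.

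Set $H=A^h$. This is a Noetherian local ring with completion $T$, and its
maximal ideal is $\m H$. The map $A\to H$ is flat, and its fibers are finite
products of fields \cite[\S18.6]{EGA}. Consequently a nonmaximal prime of $H$
contracts to a nonmaximal prime of $A$ of the same height, and the localization
of $H$ at such a prime is regular.
\end{proof}

\section{The punctured spectrum of a Henselian ring}

We now turn to the restrictions that the Henselian property places on the
completion. The first is classical (compare \cite{FR}), and we include a proof.

\begin{proposition}\label{connected}
Let $(A,\m)$ be a Henselian Noetherian local domain of positive dimension with
completion $T$. Then $U_T$ is connected.
\end{proposition}

\begin{proof}
Let $\Gamma_A$ and $\Gamma_T$ be the rings of global sections of $U_A$ and
$U_T$. There is an exact sequence
\[
0\to A\to\Gamma_A\to H^1_\m(A)\to0 .
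\]
Tensoring with $T$ gives the corresponding sequence for $T$ and leaves the last
term unchanged. So $\Gamma_A\subseteq\Gamma_T$ and
$\Gamma_A/A\cong\Gamma_T/T$.

Let $\varepsilon\in\Gamma_T$ be idempotent. Consider the rings
$T'=T+T\varepsilon$ and $A'=T'\cap\Gamma_A$. Then $A'/A\cong T'/T$ has finite
length, and it follows that $A'\otimes_AT\cong T'$. The ring $A'$ is a domain
that is module-finite over the Henselian ring $A$, so it is local. Its completion
$T'$ is then local as well. Hence $\varepsilon$ is $0$ or $1$.
\end{proof}

For the second restriction we use the following case of
\cite[Th\'eor\`eme 3]{E}.

\begin{theorem}[Elkik]\label{elkik}
Let $A$ be a Henselian Noetherian local ring with completion $T$. Every finitely
generated $T$-module that is locally free on $U_T$ is isomorphic to
$N\otimes_AT$ for some finitely generated $A$-module $N$.
\end{theorem}

No assumption on the formal fibers of $A$ is made in this theorem.

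\begin{proposition}\label{pic}
Let $A$ be a Henselian Noetherian local ring of depth at least two with
completion $T$. Then the pullback map $\Pic U_A\to\Pic U_T$ is an isomorphism.
\end{proposition}

\begin{proof}
A line bundle on $U_T$ is the restriction of a finitely generated $T$-module. By
Theorem \ref{elkik}, that module has the form $N\otimes_AT$. Since $U_T\to U_A$
is faithfully flat, $N$ restricts to a line bundle on $U_A$. This proves
surjectivity.

Suppose that a line bundle $\mathcal L$ on $U_A$ has trivial pullback. By flat
base change and the assumption on depth,
\[
\Gamma(U_A,\mathcal L)\otimes_AT\cong\Gamma(U_T,\sO)=T .
\]
By faithful flatness, $\Gamma(U_A,\mathcal L)$ is a free $A$-module of rank one.
Since $U_A$ is a quasi-compact open subset of $\Spec A$, the sheaf $\mathcal L$
is the restriction of the sheaf associated to this module. So $\mathcal L$ is
trivial.
\end{proof}

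\begin{proof}[Proof of parts 1--3 of Theorem \ref{main}]
We begin with necessity. Let $A$ be a Henselian local domain with completion
$T$. Then $(*)$ holds and $\depth T=\depth A\ge1$. By Proposition
\ref{connected}, $U$ is connected. If $A$ is normal of dimension at least two,
then $\depth T\ge2$, and Proposition \ref{pic} gives
\begin{equation}
\Pic U\cong\Pic U_A\hookrightarrow\Cl(U_A)=\Cl(A). \tag{5.3.1}
\end{equation}
In particular, if $A$ is a UFD, then $T$ is parafactorial.

For sufficiency, assume $(*)$ and let $H$ be the ring of Theorem \ref{isolated}.
Suppose that $\depth T\ge1$ and that $U$ is connected. The map $U\to U_H$ is
surjective, so $U_H$ is connected. Since $U_H$ is also regular, it is an integral
scheme. Since $\depth H\ge1$, the ring $H$ embeds in the domain
$\Gamma(U_H,\sO)$. Thus $H$ is a domain, and $P\cap H=(0)$ for every $P\in\sC$.
This proves part 1.

Suppose now that $\depth T\ge2$. Then $H$ satisfies Serre's conditions $(R_1)$
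and $(S_2)$, and so it is a normal domain. Again $P\cap H=(0)$ for every
$P\in\sC$. Every Weil divisor on the regular scheme $U_H$ is Cartier. Hence
(5.3.1) is an isomorphism for $A=H$, which proves part 2. If moreover
$\Pic U=0$, then $\Cl(H)=0$ and $H$ is a UFD. This proves part 3 and the final
assertion of the theorem.
\end{proof}

\section{Henselian UFDs of dimension two}

Two-dimensional parafactorial rings are discussed in \cite[\S21.13]{EGA}. We
prove directly the fact that we need.

\begin{proposition}\label{two}
Let $T$ be a complete parafactorial local ring of dimension two with
algebraically closed residue field. Then $T$ is a UFD.
\end{proposition}

\begin{proof}
The ring $T$ is Cohen--Macaulay. It is enough to show that $T_Q$ is a discrete
valuation ring for every prime $Q$ of height one. Indeed, $T$ is then normal and
$U=U_T$ is regular, so $\Cl(T)=\Pic U=0$.

Suppose that $O=T_Q$ is not a discrete valuation ring, and let $\n=QO$. Set
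$T'=(Q:Q)$, computed in the total quotient ring of $T$. This is a module-finite
$T$-algebra isomorphic to $\Hom_T(Q,Q)$. Since $\depth T/Q=1$, the modules $Q$
and $T'$ have depth two. Hence $T'=\Gamma(U,\sO')$, where $\sO'$ is the sheaf of
algebras on $U$ defined by $T'$.

The sheaf $\sO'$ agrees with $\sO_U$ away from the closed point $Q$ of $U$. Its
stalk at $Q$ is $O'=(\n:\n)$. Since $\n$ is not invertible, $O'=(O:\n)$, and
this ring properly contains $O$. Thus $F'=O'/\n$ is a finite algebra of
dimension greater than one over the field $F=O/\n$.

The quotient of $\sO'^{\times}$ by $\sO_U^\times$ is concentrated at $Q$, and so
there is an exact sequence
\[
T'^{\times}\longrightarrow O'^{\times}/O^\times\longrightarrow\Pic U=0 .
\]
Let $V\subset F$ be the normalization of $T/Q$. It is a complete discrete
valuation ring with algebraically closed residue field. Let
$\Lambda\subseteq F'$ be the $V$-algebra generated by the image of $T'$. It is
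module-finite over $V$. Units of $F'$ lift to units of $O'$, so the exact
sequence yields
\begin{equation}
F'^{\times}=F^\times\Lambda^\times. \tag{6.1.1}
\end{equation}

We claim that $F'$ is a field. If not, choose a nonzero element $a$ of a maximal
ideal $\mathbf a$ of $F'$. For all but finitely many $\lambda\in F$, the element
$1+\lambda a$ is a unit. For such $\lambda$, write $1+\lambda a=fr$ with
$f\in F^\times$ and $r\in\Lambda^\times$. Modulo $\mathbf a$ we have $f=r^{-1}$.
Thus $f$ is integral over $V$, and so $f\in V$. Hence $\lambda a\in\Lambda$ for
all but finitely many $\lambda\in F$. This is impossible, because $\Lambda$ is a
finitely generated $V$-module.

So $F'/F$ is a finite field extension. Its ramification index is one by (6.1.1),
and its residue degree is one because the residue field of $V$ is algebraically
closed. Since $V$ is complete, $[F':F]$ is the product of these two numbers. Thus
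$F'=F$, a contradiction.
\end{proof}

\begin{proof}[Proof of part 4 of Theorem \ref{main}]
If $T$ is the completion of a Henselian UFD, then $T$ is parafactorial by
part 3, and so it is a UFD by Proposition \ref{two}. The converse holds because
$T$ is Henselian.
\end{proof}

\section{Examples}

\begin{example}
Let $k$ be a field. The ring $T=k[[x,y,z,w]]/(xy-zw)$ is the completion of a UFD
by \cite{H1}. However, $U_T$ is regular and the height-one prime $(x,z)T$ is not
principal. So $\Pic U_T\ne0$, and no Henselian UFD has completion $T$.

On the other hand, every complete intersection of dimension at least four is
parafactorial \cite[Expos\'e XI, Th\'eor\`eme 3.13]{SGA}. Thus every complete
local complete intersection of dimension at least four that satisfies $(*)$ is
the completion of a Henselian UFD with an isolated singularity. This applies in
particular to the power series ring $T[[v]]$.
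\end{example}

\begin{example}
Let $(S,\n)=k[[y_1,\dots,y_n]]$ with $n\ge2$, and let $N$ be a nonzero finitely
generated $S$-module. Let $T=S\oplus N$ be the ring in which $N$ is an ideal of
square zero. Then $\depth T=\depth N$. The spaces $U_T$ and $U_S$ coincide, and
the sheaf of units of $U_T$ is the product of $\sO_{U_S}^\times$ and the additive
sheaf $\widetilde N$. Since $\Pic U_S=0$, we get
\[
\Pic U_T\cong H^1(U_S,\widetilde N)\cong H^2_{\n}(N).
\]
By Theorem \ref{main}, $T$ is the completion of a Henselian UFD if and only if
$\depth N\ge3$.

With $N=S$, we see that $k[[x,y_1,\dots,y_n]]/(x^2)$ is the completion of a
Henselian UFD exactly when $n\ge3$. Therefore part 4 of Theorem \ref{main} fails
in every dimension greater than two.

With $k=\mathbb C$, $n=4$ and $N=S/y_1S$, we obtain a four-dimensional Henselian
UFD with residue field $\mathbb C$ that has an isolated singularity and is not
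Cohen--Macaulay. Its completion $\mathbb C[[x,y_1,\dots,y_4]]/(x^2,xy_1)$ has an
embedded prime.
\end{example}

\end{document}
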